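# The Price of Simplifying ω-Automata: Optimal Trade-offs between States and Acceptance

Claude

*Autonomous unpublished manuscript*

**Abstract.** The acceptance condition of a deterministic Muller automaton can be simplified by adding states. For parity targets, the Zielonka tree and the alternating cycle decomposition give the exact cost, which reaches a factor $n!$ for $n$ colours. We determine the worst-case cost for richer targets.

With an acceptance condition of size $s$, where $n^3\le s\le 2^n$, the cost is $(\Theta(n/\log s))^n$. Generalised Rabin conditions attain this bound, and arbitrary Boolean circuits cannot beat it. For Rabin conditions of any size, the cost is exactly $n!/2^{\lfloor (n-1)/2\rfloor}$. This is therefore the largest chromatic memory that a Muller condition can require.

We also lift circuit lower bounds to deterministic automata. It follows that each level of nesting in Emerson-Lei conditions brings exponential succinctness, even when states may be added. For history-deterministic automata, this hierarchy collapses to its second level.

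## 1 Introduction

### 1.1 Context

**Acceptance conditions.** Translations from temporal logic to deterministic automata often produce generalised Rabin conditions [KE12], or Boolean formulas over the colours seen infinitely often, called Emerson-Lei conditions [MS17]. These keep the number of states low. However, the algorithms applied afterwards are sensitive to the size and shape of the condition, so both resources matter [Bok18].

**Two ways of simplifying.** Casares and Mascle [CM24] distinguish two tasks. One is to move to a simpler type of condition by adding states. The other is to shrink the condition on a fixed transition structure. They show that the optimal transformation to parity automata can be computed in polynomial time from the Zielonka tree, and that minimising colours or Rabin pairs on a fixed structure is NP-complete. These tasks are the two ends of one question:

> How many states does it take to bring the acceptance condition down to a given size or shape?

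**Known costs.** For a Muller condition over $n$ colours, the latest appearance record (LAR) [GH82] gives a parity automaton with $n!$ states. The Zielonka tree [Zie98] gives a minimal one [CCF21, CCFL24], and $n!$ states are sometimes necessary [CM24].

Less is known for other targets. Löding [Löd99] showed that the cost for Rabin automata is $2^{\Theta(n\log n)}$. To our knowledge, the best bounds in terms of $n$ were $n!$ from above and $n!^{1/2+o(1)}$ from below, the latter coming from memory in games [DJW97]. Minimal deterministic Rabin automata capture chromatic memory and are NP-hard to find [Cas22]. They can be exponentially larger than history-deterministic ones [CCL22]. Müller and Sickert [MS17] give Emerson-Lei conditions that grow exponentially when written as generalised Rabin or Streett conditions. We know of no earlier tight trade-off between the two resources for such targets.

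### 1.2 Contributions

1. **The optimal trade-off.** Every Muller condition has a deterministic generalised Rabin automaton with $(O(n/\log s))^n$ states and a condition of size $s$. For almost all Muller conditions this is optimal, even if acceptance is given by a Boolean circuit (Theorem 4). In particular, conditions of polynomial size save at most a factor $(O(\log n))^n$ over the LAR in the worst case.

2. **The exact cost of Rabin acceptance.** We give a construction of deterministic Rabin automata that is optimal in the worst case, with $n!/2^{\lfloor (n-1)/2\rfloor}$ states (Theorem 8). It is also minimal for every condition that depends only on the number of colours seen infinitely often (Theorem 9).

3. **A strict hierarchy of acceptance conditions.** We transfer Boolean lower bounds to deterministic automata (Theorem 11). Conditions of depth $d+1$ are then exponentially more succinct than those of depth $d$ (Theorem 12). Flattening a quadratic formula to constant depth and polynomial size can take $n!^{1-o(1)}$ states (Theorem 13).

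4. **A collapse under history-determinism.** For history-deterministic automata, conditions of depth two simulate arbitrary circuits at polynomial cost (Theorem 14).

**Ideas from earlier work.** Final components over a subalphabet are a standard tool for lower bounds, used for instance in [CCL22, CCFL24]. We use them to cover all permutations of the alphabet by few set systems. Such coverings, and orders made of buckets, appear in space–time trade-offs for permutation problems [KP10, ANW26, DK26]. Appearance records with ties were used in [KMWW22] to build parity automata. We also use Shannon's counting argument, Håstad's circuit lower bounds and Tseitin's encoding of circuits.

## 2 Preliminaries

Throughout, $\Sigma$ is an alphabet of $n$ letters and logarithms are in base 2. We write $Y+x$ for $Y\cup\{x\}$.

### 2.1 Automata and their acceptance conditions

**Automata.** Acceptance is transition-based. Each transition carries a subset of a finite set $\Gamma$ of colours, and the *acceptance condition* is a function $\alpha\colon 2^\Gamma\to\{0,1\}$. A run is accepting if $\alpha$ maps the set of colours seen infinitely often to 1.

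A *deterministic* automaton has exactly one transition for each state and letter. We may assume that all states are reachable. A non-deterministic automaton is *history-deterministic* if some strategy, choosing each transition from the prefix read so far, builds an accepting run on every accepted word.

**Representations.** A *formula* is built from atoms $\mathsf{Inf}(c)$ and $\mathsf{Fin}(c)$, for $c\in\Gamma$, using $\wedge$ and $\vee$ of any arity. Its *size* is its number of nodes. Its *depth* is the largest number of connectives on a branch. A *circuit* may also share gates and use negation, and its size is its number of gates, atoms included.

A *generalised Rabin condition* is a disjunction of conjunctions of atoms. The conjunctions are called *pairs*. (The $\mathsf{Fin}$ atoms of a pair can be merged using a fresh colour, which gives the usual definition.) A *Rabin condition* has only pairs of the form $\mathsf{Inf}(g)\wedge\mathsf{Fin}(r)$. *Generalised Streett conditions* are the conjunctions of disjunctions of atoms.

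**Muller conditions.** A *Muller condition* is a family $\mathcal F$ of non-empty subsets of $\Sigma$, called *accepting*. The other non-empty subsets are *rejecting*. An *automaton for $\mathcal F$* recognises the words whose set of infinitely recurring letters is in $\mathcal F$.

Composing with an automaton for $\mathcal F$ simplifies any automaton that uses $\mathcal F$ as its condition. Conversely, the language of $\mathcal F$ is recognised by a one-state Muller automaton. The size of automata for $\mathcal F$ is therefore the worst-case blow-up factor of simplification.

Our main example is
$$\mathsf{Alt}_n=\{Z\subseteq\Sigma : Z\ne\emptyset,\ |Z|\equiv n \pmod 2\}.$$
For even $n$, this is the condition $\mathsf{EvenLetters}_n$ of [CM24].

**Projections.** A function $f\colon 2^S\to\{0,1\}$ is a *projection* of $\alpha$ if there are sets of colours $K$ and $(K_x)_{x\in S}$ such that
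$$f(Z)=\alpha\Big(K\cup\bigcup_{x\in Z}K_x\Big)\qquad\text{for all } Z\subseteq S.$$
Under a projection, each atom becomes a constant, a disjunction of variables, or a conjunction of negated variables.

### 2.2 Cycles, components and cubes

Fix a deterministic automaton for $\mathcal F$, with state set $Q$ and condition $\alpha$.

**Cycles.** A *cycle* $\ell$ is the set of transitions of a non-empty closed path. We write $\mathsf{let}(\ell)$ for its set of letters and $\mathsf{col}(\ell)$ for its set of colours. Recognising the language of $\mathcal F$ amounts to the following property: for every cycle $\ell$,
$$\alpha(\mathsf{col}(\ell))=1\iff\mathsf{let}(\ell)\in\mathcal F.$$

For a state $q$, let $\mathcal U_q$ consist of $\emptyset$ and the sets $\mathsf{let}(\ell)$ for the cycles $\ell$ through $q$. This family is closed under union.

**Components.** For $Y\subseteq\Sigma$, a *$Y$-component* is a minimal non-empty set of states closed under reading letters of $Y$. We use three elementary facts.

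- Distinct $Y$-components are disjoint.
- If $Y\subseteq Y'$, every $Y'$-component contains a $Y$-component.
- If $q$ lies in a $Y$-component, then $Y\in\mathcal U_q$.

The last fact holds because the component is strongly connected by $Y$-transitions, and each of its states has a transition on every letter of $Y$.

**Cubes.** A *cube at $q$* is a pair $(Y,S)$ of disjoint sets of letters such that $Y\in\mathcal U_q$ and $Y+x\in\mathcal U_q$ for all $x\in S$. Its *base* is $Y$ and its *dimension* is $|S|$.

The next two lemmas drive our lower bounds. The acceptance condition has to compute $\mathcal F$ on every cube, and an automaton with few states has large cubes.

**Lemma 1.** *Let $(Y,S)$ be a cube at $q$. Then $Y\cup Z\in\mathcal U_q$ for all $Z\subseteq S$. If $Y\neq\emptyset$, the function on $2^S$ telling whether $Y\cup Z\in\mathcal F$ is a projection of $\alpha$.*

*Proof.* The first statement is closure under union. For the second, choose cycles $\ell$ and $\ell_x$ through $q$ with letter sets $Y$ and $Y+x$. The cycle $\ell\cup\bigcup_{x\in Z}\ell_x$ has letter set $Y\cup Z$. We can thus take $K=\mathsf{col}(\ell)$ and $K_x=\mathsf{col}(\ell_x)$. ∎

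**Lemma 2.** *Suppose that, for each $0\le j<n$, all cubes with a base of size $j$ have dimension at most $w_j$. Then*
$$|Q|\ \ge\ \frac{n!}{w_0w_1\cdots w_{n-1}}.$$

*Proof.* Say that $q$ *supports* an ordering $a_1,\dots,a_n$ of $\Sigma$ if every prefix $P_j=\{a_1,\dots,a_j\}$ belongs to $\mathcal U_q$.

Every ordering is supported by some state. Indeed, choose a $P_n$-component, then a $P_{n-1}$-component inside it, and so on down to $P_1$. Any state of the last component lies in all of them.

A given state supports at most $w_0\cdots w_{n-1}$ orderings, since once $P_j$ is fixed there are at most $w_j$ choices for $a_{j+1}$. ∎

**Corollary 3.** *If all cubes with a non-empty base have dimension at most $w$, where $w\ge1$, then $|Q|\ge \big(n/(2ew)\big)^n$.*

*Proof.* Take $w_0=n$ and $w_j=w$ for $j\geq 1$. Then use $n!\ge(n/e)^n$ and $n\le2^n$. ∎

## 3 The trade-off between states and acceptance

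### 3.1 Statement of the result

**Theorem 4 (Optimal trade-off).** *Let $n$ be large enough, and let $s$ range over the integers with $n^3\le s\le2^n$.*

1. *Every Muller condition over $n$ letters has a deterministic generalised Rabin automaton with a condition of size at most $s$ and at most $(36\,n/\log s)^n$ states.*
2. *Every deterministic generalised Rabin automaton for $\mathsf{Alt}_n$ with at most $s$ pairs has at least $\big(n/(17\log s)\big)^n$ states.*
3. *A fraction $1-o(1)$ of the Muller conditions $\mathcal F$ satisfy the following for all $s$. Every deterministic automaton for $\mathcal F$ whose condition is a circuit of size at most $s$ has at least $\big(n/(17\log s)\big)^n$ states.*

By complementation, item 1 also holds for generalised Streett conditions.

### 3.2 The bucket record

The LAR stores a total order on the letters. We store only a sequence of buckets of size $w$, together with a small part of the order inside each bucket. The acceptance condition recovers the remaining information.

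Fix $1\le w\le n$ and let $t=\lceil n/w\rceil$. Fix also a cyclic order on $\Sigma$, and a partition of $\Sigma$ into *classes* $\Sigma_1,\dots,\Sigma_w$ of size at most $t$.

**States.** A state consists of:

- a partition of $\Sigma$ into *buckets* $B_1,\dots,B_t$, with $|B_i|=w$ for $i<t$;
- for all $i$ and $c$, a *queue* $L_{i,c}$ listing the letters of $B_i\cap\Sigma_c$ in some order.

We write $X_i=B_i\cup\dots\cup B_t$. The initial state is arbitrary.

**Transitions.** Reading a letter $a\in B_i$ is a transition of *level* $i$. It leaves the buckets before $B_i$ and their queues unchanged.

- If $i=t$, the letter $a$ moves to the back of its queue.
- If $i<t$, let $a'$ be the first letter of $X_{i+1}$ after $a$ in the cyclic order. The letter $a$ leaves $B_i$. The letter $a'$ enters $B_i$, at the back of the queue of its class. The later buckets and their queues are then refilled with the remaining letters by any fixed rule.

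**Lemma 5.** *The bucket record has at most $(4t)^n$ states.*

*Proof.* Concatenating $L_{1,c},\dots,L_{t,c}$ gives an ordering of $\Sigma_c$. A state is determined by these orderings and the lengths of the queues. There are $\prod_c|\Sigma_c|!\le t^n$ choices of orderings. For each $i<t$ there are $\binom{2w-1}{w}\le4^w$ choices of lengths, and these determine the lengths for $i=t$. Finally, $(t-1)w<n$. ∎

Consider a cycle $\ell$, and let $i$ be the least level of its transitions. The buckets $B_1,\dots,B_{i-1}$ are constant along $\ell$, hence so is $X_i$. Moreover $\mathsf{let}(\ell)\subseteq X_i$. We call $M=X_i\setminus\mathsf{let}(\ell)$ the set of *missing letters*.

**Lemma 6.** *At every state of $\ell$, we have $M\subseteq B_i$, and the letters of $M\cap\Sigma_c$ form a prefix of $L_{i,c}$ for every $c$.*

*Proof.* Along $\ell$, a letter leaves a queue of $B_i$ only when it is read, and letters enter only at the back.

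The inclusion is clear if $i=t$. Assume $i<t$ and let $z\in M$. If $z$ is in $B_i$ at some state of $\ell$, it never leaves, so it is in $B_i$ at all of them.

Suppose instead that $z$ is in $X_{i+1}$ throughout $\ell$. Number the letters $1,\dots,n$ along the cyclic order, so that $z$ has number $n$. Each transition of level $i$ replaces a letter $a$ of $B_i$ with a letter $a'$ such that $a<a'\le z$. The sum of the numbers in $B_i$ thus increases strictly at level $i$, and does not change at larger levels. This is impossible on a closed path containing a transition of level $i$.

For the second statement, suppose that at some state a letter $b\notin M$ precedes a letter $z\in M$ in $L_{i,c}$. From that state, follow a closed path using all transitions of $\ell$. The letter $b$ is read, so it leaves its place. When it re-enters the queue, it does so behind $z$. We therefore cannot return to the starting state, a contradiction. ∎

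So $M$ can be read off any state of $\ell$, once the numbers $m_c=|M\cap\Sigma_c|$ are known. There are only $2^{O(w)}$ possibilities for these numbers, and we use one pair for each.

**Proposition 7.** *For every $\mathcal F$, the bucket record can be equipped with a generalised Rabin condition of size at most $6n^2 4^w$ that makes it an automaton for $\mathcal F$.*

*Proof.* Let $m=(m_1,\dots,m_w)$ range over the vectors of natural numbers with sum at most $w$. There are $\binom{2w}{w}\le4^w$ of them. A transition carries the following colours, where queues and buckets refer to its source state.

- The colour $\lambda_i$, if its level is $i$.
- The colour $\pi_{i,c,p}$, for $1\le p\le w+1$, if $L_{i,c}$ has fewer than $p$ letters or its $p$-th letter is the one being read.
- The colour $\gamma_{i,m}$, if each $L_{i,c}$ has at least $m_c$ letters, and removing the first $m_c$ letters of each $L_{i,c}$ from $X_i$ leaves a set in $\mathcal F$.

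For each $i$ and $m$ we take the pair
$$\mathsf{Inf}(\lambda_i)\wedge\bigwedge_{j<i}\mathsf{Fin}(\lambda_j)\ \wedge\ \bigwedge_{c=1}^{w}\Big(\mathsf{Inf}(\pi_{i,c,m_c+1})\wedge\bigwedge_{p\le m_c}\mathsf{Fin}(\pi_{i,c,p})\Big)\ \wedge\ \mathsf{Inf}(\gamma_{i,m}).$$
There are at most $n4^w$ pairs. Each has size at most $3n+2$ when written as a single conjunction, which gives the bound on the size.

Let $\ell$ be a cycle. The atoms on the colours $\lambda$ hold exactly when $i$ is the least level of $\ell$. Fix this $i$, let $M$ be the set of missing letters, and let $k=|M\cap\Sigma_c|$.

By Lemma 6, the first $k$ places of $L_{i,c}$ always hold missing letters. Hence $\pi_{i,c,p}\notin\mathsf{col}(\ell)$ for $p\le k$.

On the other hand, $\pi_{i,c,k+1}\in\mathsf{col}(\ell)$. To see this, take any state of $\ell$. If place $k+1$ is empty, the colour appears on the next transition. Otherwise that place holds a letter that is not missing, and this letter stays there until it is read.

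The atoms on the colours $\pi$ therefore hold exactly when $m_c=|M\cap\Sigma_c|$ for all $c$. For this $m$, Lemma 6 shows that the set tested by $\gamma_{i,m}$ is $X_i\setminus M=\mathsf{let}(\ell)$ at every state of $\ell$. So some pair holds if and only if $\mathsf{let}(\ell)\in\mathcal F$. ∎

*Proof of Theorem 4, item 1.* Take $w=\lfloor(\log s)/7\rfloor$. For large $n$, the condition has size at most
$$6n^24^w\le 6\,s^{2/3}s^{2/7}\le s.$$
Also $w\ge(\log s)/8$ and $\log s\le n$, so $t\le 9n/\log s$. We conclude by Lemma 5. ∎

### 3.3 Matching lower bounds

By Corollary 3, and since $6e<17$, it suffices to show that cubes with a non-empty base have dimension at most $3\log s$.

*Proof of Theorem 4, item 2.* Let $(Y,S)$ be such a cube, of dimension $w\ge1$. By Lemma 1, the parity function on $2^S$, or its negation, is a projection of the condition.

After projection, a pair requires $Z$ to avoid one fixed set and to meet some other fixed sets, unless it is unsatisfiable. Suppose that it holds on two distinct sets $Z$ and $Z'$, say with $x\in Z'\setminus Z$. Then it also holds on $Z+x$, which has the wrong parity.

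Each pair thus accounts for at most one of the $2^{w-1}$ accepted subsets of $S$. Hence $w\le1+\log s$. ∎

*Proof of Theorem 4, item 3.* Fix $s$ and let $w=\lceil3\log s\rceil$. We first count the functions of $w$ variables that are projections of circuits of size at most $s$.

Pad the circuit to $s$ gates, with the output last. Each gate is described by its kind ($\mathsf{Inf}$, $\mathsf{Fin}$, $\wedge$, $\vee$ or $\neg$) and its set of predecessors. For an atom, we add $w+1$ bits telling whether its colour is in $K$ and in each $K_x$. So there are at most
$$(5\cdot2^s\cdot2^{w+1})^s\le2^{s(s+w+4)}$$
such functions.

Now choose $\mathcal F$ uniformly at random. For disjoint $Y\ne\emptyset$ and $S$ with $|S|=w$, the function telling whether $Y\cup Z\in\mathcal F$ is uniform among $2^{2^w}\ge2^{s^3}$ functions. There are at most $3^n\le 4^s$ choices of $(Y,S)$. The probability that one of them yields a projection of a circuit of size at most $s$ is thus at most
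$$2^{s(s+w+6)-s^3}.$$

The sum of these bounds over $s\ge n^3$ tends to 0. For all remaining $\mathcal F$, Lemma 1 excludes cubes of dimension $w$ with a non-empty base, and hence also larger ones. ∎

## 4 Deterministic Rabin automata and chromatic memory

We now restrict the shape of the condition to Rabin pairs, and allow any number of them. Here the bounds match exactly.

### 4.1 Statements of the results

Let $\mathsf{rabin}(\mathcal F)$ be the least number of states of a deterministic Rabin automaton for $\mathcal F$.

**Theorem 8 (Exact worst case).** *For every $n\ge1$, the maximum of $\mathsf{rabin}(\mathcal F)$ over the Muller conditions on $n$ letters is*
$$\frac{n!}{2^{\lfloor (n-1)/2\rfloor}}.$$
*It is attained by $\mathsf{Alt}_n$.*

**Theorem 9 (Cardinality conditions).** *Let $A\subseteq\{1,\dots,n\}$ and $\mathcal F=\{Z\subseteq\Sigma:|Z|\in A\}$. Let $t_1<\dots<t_{p-1}$ be the integers $t\ge1$ with $t\notin A$ and $t+1\in A$. Put $t_0=0$ and $t_p=n$. Then*
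$$\mathsf{rabin}(\mathcal F)=\frac{n!}{\prod_{i=1}^p(t_i-t_{i-1})!}.$$

A memory structure for a game is *chromatic* if its updates depend only on the colours seen. Casares [Cas22] proved that $\mathsf{rabin}(\mathcal F)$ is the least number of chromatic memory states that suffices in all games with winning condition $\mathcal F$. Both theorems therefore also give exact values of chromatic memory.

For comparison, the unrestricted memory of $\mathsf{Alt}_n$ for even $n$ is $n(n-2)\cdots2$ [DJW97], roughly the square root of its chromatic memory. For the condition $|Z|=\lfloor n/2\rfloor$, an exponential lower bound is proved in [CCL22]. Theorem 9 gives its exact value, $\binom{n}{\lfloor n/2\rfloor-1}$.

### 4.2 The construction

We use the following characterisation.

**Fact [CCF21].** *A deterministic Muller automaton admits an equivalent Rabin condition on the same transition structure if and only if any two rejecting cycles with a common state have a rejecting union.*

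Fix $\mathcal F$ and a non-empty $X\subseteq\Sigma$. Call a deterministic transition structure over $X$ *consistent* if, whenever two cycles share a state and have rejecting letter sets, the union of these sets is rejecting. Let $r(X)$ be the least number of states of such a structure. By the Fact, $\mathsf{rabin}(\mathcal F)=r(\Sigma)$.

A rejecting set is *covered in $X$* if it is contained in an accepting subset of $X$. Only covered sets can take part in a violation of consistency.

**Lemma 10.** *If no set is covered in $X$, then $r(X)=1$. Otherwise $r(X)\le\sum_T r(T)$, where $T$ ranges over the maximal sets covered in $X$.*

*Proof.* In the first case, a single state with self-loops is consistent.

Otherwise, let $T_1,\dots,T_h$ be the maximal covered sets. They are proper subsets of $X$. Take the disjoint union of minimal consistent structures $\mathcal S_i$ over the sets $T_i$. From every state of $\mathcal S_i$, send the letters of $X\setminus T_i$ to a fixed state of $\mathcal S_{i+1}$, with indices taken modulo $h$.

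A cycle using a new transition must use a new transition out of every $\mathcal S_i$. Its letter set is then contained in no $T_i$, so it is not covered. Any violation of consistency would therefore involve two cycles of the same $\mathcal S_i$, which is impossible. ∎

### 4.3 Optimality

*Proof of Theorem 9.* Let $|X|=t_i$. If $i=1$, no set is covered in $X$. If $i\ge2$, the maximal covered sets are exactly the subsets of size $t_{i-1}$. Lemma 10 gives $r(\Sigma)\le\prod_i\binom{t_i}{t_{i-1}}$, which is the announced value.

For the lower bound, take a deterministic Rabin automaton for $\mathcal F$. Consider a cube $(Y,S)$ at a state $q$, with $t_{i-1}\le|Y|<t_i$. We claim that $|S|\le t_i-|Y|$.

If not, then $i<p$, and we may shrink $S$ so that $|S|=t_i-|Y|+1\ge2$. Remove one letter of $S$ from $Y\cup S$, in two different ways. By Lemma 1, this gives two sets of $\mathcal U_q$ of size $t_i$, which are rejecting. Their union has size $t_i+1$ and is accepting. This contradicts the Fact.

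We may thus apply Lemma 2 with $w_j=t_i-j$ for $t_{i-1}\le j<t_i$. The product of these numbers is $\prod_i(t_i-t_{i-1})!$. ∎

*Proof of Theorem 8.* For $\mathsf{Alt}_n$, the integers $t_1,\dots,t_{p-1}$ are the positive ones among $n-1,n-3,\dots$. Exactly $\lfloor(n-1)/2\rfloor$ of the gaps $t_i-t_{i-1}$ equal 2, and the others equal 1. Theorem 9 gives the announced value.

Now let $\mathcal F$ be arbitrary. We prove by induction on $k=|X|$ that
$$r(X)\le\frac{k!}{2^{\lfloor (k-1)/2\rfloor}}\quad\text{always},\qquad r(X)\le\frac{k!}{2^{\lfloor k/2\rfloor}}\quad\text{if $X$ is rejecting}.$$

Both bounds are at least 1, so we may assume that some set is covered in $X$. Write $j_T=k-|T|$ for each maximal covered set $T$. These sets are rejecting, so Lemma 10 and the induction hypothesis give
$$r(X)\ \le\ \sum_T\frac{(k-j_T)!}{2^{\lfloor (k-j_T)/2\rfloor}}\ =\ \sum_T\binom{k}{j_T}^{-1}u(j_T),\qquad\text{where } u(j)=\frac{k!}{j!\;2^{\lfloor (k-j)/2\rfloor}}.$$

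The sets $T$ form an antichain, so $\sum_T\binom{k}{j_T}^{-1}\le1$ by the LYM inequality [Lub66]. Hence $r(X)\le\max_T u(j_T)$.

We have $u(1)=k!/2^{\lfloor (k-1)/2\rfloor}$. For $j\ge2$ we have $j!\ge2^{\lceil j/2\rceil}$, and therefore $u(j)\le k!/2^{\lfloor k/2\rfloor}$. This proves the first bound.

If $X$ is rejecting, an accepting set lies strictly between each $T$ and $X$. Then every $j_T$ is at least 2, which proves the second bound. ∎

## 5 The depth of acceptance conditions

By Theorem 4, depth two is as good as any circuit in the worst case. For particular languages, however, every additional level of nesting helps, and states cannot replace it cheaply.

### 5.1 Lifting lower bounds to automata

Let $f\colon2^V\to\{0,1\}$ and $m\ge1$. Take disjoint copies $V_1,\dots,V_m$ of $V$, and fresh letters $g_j$ and $r_j$ for $1\le j\le m$. We define the Muller condition $\mathsf{Lift}_m(f)$ by
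$$Z\in\mathsf{Lift}_m(f)\iff\text{for some } j,\quad g_j\in Z,\quad r_j\notin Z\quad\text{and}\quad f(Z\cap V_j)=1.$$

**Theorem 11 (Lifting).** *If a deterministic automaton for $\mathsf{Lift}_m(f)$ has fewer than $2^m$ states, then $f$ is a projection of its acceptance condition.*

*Proof.* Let $\beta(Y)$ be the number of $Y$-components. It does not increase when $Y$ grows. Let $Y_j=\bigcup_{i\le j}(V_i\cup\{g_i,r_i\})$.

We have $\beta(Y_0)=|Q|<2^m$ and $\beta(Y_m)\ge1$. So there is some $j$ with $\beta(Y_{j-1})<2\beta(Y_j)$. Put $Y=Y_{j-1}+g_j$. Then $\beta(Y)<2\beta(Y_j)$, so some $Y_j$-component $D$ contains exactly one $Y$-component $C$.

For each $x\in V_j$, the set $D$ contains a $(Y+x)$-component. That component contains a $Y$-component, which must be $C$. Hence $(Y,V_j)$ is a cube at any state of $C$.

For $Z\subseteq V_j$, the set $Y\cup Z$ contains $r_i$ for all $i<j$, and no $g_i$ with $i>j$. It is therefore accepting exactly when $f(Z)=1$. We conclude by Lemma 1. ∎

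### 5.2 The hierarchy for deterministic automata

We use two theorems of Håstad [Hås86]. They concern circuits with $\wedge$ and $\vee$ gates of unbounded fan-in over literals. For each $k\ge2$ there are constants $c_k,\varepsilon_k>0$ such that:

- **(H1)** For large $w$, a circuit of depth $k$ for the parity of $w$ variables, or its negation, has at least $2^{c_kw^{1/(k-1)}}$ gates.
- **(H2)** For infinitely many $v$, some function of $v$ variables has a monotone read-once formula with $k+1$ alternating layers of gates, but needs $2^{v^{\varepsilon_k}}$ gates in depth $k$.

If an acceptance formula has depth $d$ and size $s$, each of its projections has a circuit of depth at most $d+1$ with at most $s$ gates.

**Theorem 12 (Strict hierarchy).** *For every $d\ge1$ there is $\varepsilon>0$ such that the following holds for infinitely many $v$. There is a one-state deterministic automaton with $O(v^2)$ letters and an acceptance formula of depth $d+1$ and size $O(v^2)$. Every equivalent deterministic automaton with a formula of depth at most $d$ has at least $2^v$ states, or a formula of size at least $2^{v^\varepsilon}$.*

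*Proof.* Let $f$ be given by (H2) for $k=d+1$. Dualising a function or negating its variables preserves its circuit complexity. We may therefore assume that the top gate is a disjunction. We may also assume that each bottom gate is a disjunction of variables or a conjunction of negated variables.

We build a one-state automaton for $\mathsf{Lift}_v(f)$. For each bottom gate in each copy of $f$, put a fresh colour on the loops of the letters feeding that gate. The gate becomes an atom, so each copy of $f$ becomes a formula of depth $d+1$.

The second layer of this formula consists of conjunctions. Give the letters $g_j$ and $r_j$ their own colours, and add the atoms $\mathsf{Inf}(g_j)$ and $\mathsf{Fin}(r_j)$ to these conjunctions in the $j$-th copy. Then merge the top disjunctions of all copies. The result has depth $d+1$ and size $O(v^2)$.

The lower bound follows from Theorem 11 and (H2). ∎

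Without a bound on the depth of the original formula, the cost becomes factorial. The parity function has formulas of quadratic size, so $\mathsf{Alt}_n$ has a one-state automaton with a formula of size $O(n^2)$.

**Theorem 13 (Cost of flattening).** *For every $d\ge1$ there is a constant $C_d$ with the following property. Every deterministic automaton for $\mathsf{Alt}_n$ with a formula of depth at most $d$ and size $s\ge2$ has at least*
$$\Big(\frac{n}{C_d(\log s)^d}\Big)^n$$
*states. This is $n!^{1-o(1)}$ when $s$ is at most quasi-polynomial in $n$.*

*Proof.* By Lemma 1, a cube of dimension $w$ with a non-empty base gives a circuit for the parity of $w$ variables, or its negation. This circuit has depth at most $d+1$ and at most $s$ gates. By (H1), $w=O_d((\log s)^d)$. We conclude by Corollary 3. ∎

### 5.3 The collapse for history-deterministic automata

In the next statement we allow several transitions with the same endpoints and letter. They can be removed by storing the last choice in the state, which uses $O(ng)$ states.

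**Theorem 14 (Collapse to depth two).** *Let $\mathcal F$ be given by a circuit over the atoms $\mathsf{Inf}(a)$, $a\in\Sigma$, with $g$ gates of fan-in at most two. Then $\mathcal F$ has a one-state history-deterministic automaton with $O(n^2g)$ transitions and a generalised Streett condition of size $O(n^2g)$.*

*Proof.* On reading $a$, the automaton chooses a level $i\in\{1,\dots,n\}$, a gate $u$ and a bit $b$. It outputs the colours $a$, $\lambda_i$ and $(i,u,b)$.

Following Tseitin [Tse68], let $D_i$ be a set of $O(g)$ clauses of constant width stating that:

- for each gate $u$, exactly one colour $(i,u,b)$ recurs, which assigns the value $b$ to $u$;
- these values agree with the atoms $\mathsf{Inf}(a)$ at the inputs;
- these values respect every gate, and the output has value 1.

The acceptance condition is
$$\bigwedge_{i=1}^n\ \bigwedge_{\kappa\in D_i}\Big(\mathsf{Fin}(\lambda_i)\vee\bigvee_{j>i}\mathsf{Inf}(\lambda_j)\vee\kappa\Big).$$
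It says that $D_i$ holds for the largest recurring level $i$. So every word with an accepting run satisfies $\mathcal F$.

The strategy keeps a LAR, that is, a list of the letters with the most recently read first. Suppose that the letter being read is at position $i$, and let $P$ be the set of the first $i$ letters. The strategy chooses level $i$, the next gate $u$ in a round-robin order kept separately for this level, and the value $b$ of $u$ on input $P$.

Let $Z$ be the set of recurring letters and $k=|Z|$. Eventually the first $k$ positions hold exactly $Z$, and no level above $k$ is chosen. From then on, the letter at position $k$ stays there until it is read. Level $k$ is therefore chosen infinitely often, each time with $P=Z$.

The recurring colours of level $k$ thus describe exactly the evaluation of the circuit on $Z$. If $Z\in\mathcal F$, the run is accepting. ∎

For $\mathsf{Alt}_n$ and generalised Streett conditions of size $O(n^3)$, history-determinism therefore reduces the number of states from $n!^{1-o(1)}$ to one.

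## 6 Conclusion

In the worst case, additional states buy little simplification. Multiplying the logarithm of the size of the condition by a factor $c$ saves only a factor $(\Theta(c))^n$ in states. Generalised Rabin conditions already achieve this rate, and no representation by formulas or circuits improves on it. Plain Rabin conditions save exactly a factor $2^{\lfloor(n-1)/2\rfloor}$ over parity conditions.

Apart from Theorem 9, our tight bounds concern the worst case, and we do not compute an optimal automaton for each given condition. For Rabin targets that problem is NP-hard [Cas22]. We also leave open the constant in the base of Theorem 4, which lies between $1/17$ and $36$. Lemma 2 relates it to the problem of maximising the number of maximal chains in a small set system, studied in [KP10, ANW26, DK26].

## References

- **[ANW26]** A. Jabal Ameli, J. Nederlof, S. Wang. Improved space-time tradeoffs for permutation problems via extremal combinatorics. arXiv:2604.05661, 2026.
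- **[Bok18]** U. Boker. Why these automata types? LPAR 2018.
- **[Cas22]** A. Casares. On the minimisation of transition-based Rabin automata and the chromatic memory requirements of Muller conditions. CSL 2022.
- **[CCF21]** A. Casares, T. Colcombet, N. Fijalkow. Optimal transformations of games and automata using Muller conditions. ICALP 2021.
- **[CCFL24]** A. Casares, T. Colcombet, N. Fijalkow, K. Lehtinen. From Muller to parity and Rabin automata: optimal transformations preserving (history) determinism. TheoretiCS, 2024.
- **[CCL22]** A. Casares, T. Colcombet, K. Lehtinen. On the size of good-for-games Rabin automata and its link with the memory in Muller games. ICALP 2022.
- **[CM24]** A. Casares, C. Mascle. The complexity of simplifying ω-automata through the alternating cycle decomposition. arXiv:2401.03811, 2024.
- **[DJW97]** S. Dziembowski, M. Jurdziński, I. Walukiewicz. How much memory is needed to win infinite games? LICS 1997.
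- **[DK26]** J. Dallant, L. Kozma. Improved space-time tradeoff for TSP via extremal set systems. arXiv:2604.05645, 2026.
- **[GH82]** Y. Gurevich, L. Harrington. Trees, automata, and games. STOC 1982.
- **[Hås86]** J. Håstad. Almost optimal lower bounds for small depth circuits. STOC 1986.
- **[KE12]** J. Křetínský, J. Esparza. Deterministic automata for the (F,G)-fragment of LTL. CAV 2012.
- **[KMWW22]** J. Křetínský, T. Meggendorfer, C. Waldmann, M. Weininger. Index appearance record with preorders. Acta Informatica, 2022.
- **[KP10]** M. Koivisto, P. Parviainen. A space-time tradeoff for permutation problems. SODA 2010.
- **[Löd99]** C. Löding. Optimal bounds for transformations of ω-automata. FSTTCS 1999.
- **[Lub66]** D. Lubell. A short proof of Sperner's lemma. Journal of Combinatorial Theory, 1966.
- **[MS17]** D. Müller, S. Sickert. LTL to deterministic Emerson-Lei automata. GandALF 2017.
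- **[Tse68]** G. S. Tseitin. On the complexity of derivation in propositional calculus. Studies in Constructive Mathematics and Mathematical Logic, Part II, 1968.
- **[Zie98]** W. Zielonka. Infinite games on finitely coloured graphs with applications to automata on infinite trees. Theoretical Computer Science, 1998.
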